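# Weighted Greedy Removal for Experimental Design with Elementary Symmetric Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** ESP-design, introduced by Mariet and Sra, selects $k$ of $n$ experiments in dimension $m$ to minimize the $\ell$-th elementary symmetric polynomial of the covariance matrix. Their greedy algorithm has approximation ratio $1+O(m^2/(k-m+1))$. We give a weighted version whose ratio is at most $\frac kK\exp\big(\frac{\ell}{K}\min\{1,\frac{m^2}{K}\}\big)$, where $K=k-m+\ell$. This holds for all $1\le\ell\le m\le k$, without repeating experiments and with no genericity assumption. For $\ell\ge2$, the exact form of the bound is strictly better than the interlacing-polynomial guarantee, which requires repetitions. Matching lower bounds determine the logarithm of the integrality gap up to an absolute constant for all parameters, and up to a factor $1+o(1)$ in three broad regimes. In particular, the gap of D-optimal design is $1+\Theta(\min\{m/k,\ m^3/k^2\})$.

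## 1 Introduction

In linear experimental design, each of $n$ vectors $x_i\in\mathbb R^m$ offers one noisy measurement of $x_i^\top\theta$, and only $k$ measurements can be afforded. The least-squares estimate of $\theta$ from a set $S$ has covariance proportional to $(\sum_{i\in S}x_ix_i^\top)^{-1}$. Mariet and Sra [9] proposed to minimize
$$E_\ell\Big(\big(\textstyle\sum_{i\in S}x_ix_i^\top\big)^{-1}\Big)^{1/\ell},$$
where $E_\ell$ is the $\ell$-th elementary symmetric polynomial (ESP) of the eigenvalues. The cases $\ell=1$ and $\ell=m$ are A- and D-optimal design.

Their algorithm, building on [1, 16], solves a convex relaxation and then removes experiments greedily from the support of the solution. For generic data it has ratio $(k+m(m-1)/2+\ell)/(k-m+1)$ [9, Thm. 4.4].

Later guarantees are strongest when an experiment may be repeated. In that setting, Nikolov, Singh and Tantipongpipat [11] obtained $k/(k-m+1)$ for every $\ell$. The interlacing polynomials of Lau, Wang and Zhou [5] give
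$$\rho_\infty=\Big(\prod_{j=1}^{\ell}\frac{k}{k-m+j}\Big)^{1/\ell}.\tag{1.1}$$
Extending their method to designs without repetition is left open in [5].

Without repetition, [11] treats $k=m$ and obtains $1+\varepsilon$ for $k=\Omega(m/\varepsilon+\varepsilon^{-2}\log(1/\varepsilon))$. For D-optimal design, Singh and Xie [14] obtain the ratio $e$, and Lau and Zhou [6], extending [7], obtain $k/(k-m-1)$. For A-optimal design, [6] obtains $1+\varepsilon$ when $k=\Omega(m/\varepsilon)$.

All these bounds lose at least order $m/k$. For a *fixed* smooth problem with repetition, a rounding loss of $O(k^{-2})$ is classical [13, Ch. 12], with a constant that depends on the problem. We determine how much of the first-order loss is necessary in the worst case.

| Result | Needs repetition | Ratio for fixed $m,\ell$, up to $O(k^{-2})$ |
|---|---|---|
| [9] | no | $1+\Theta(m^2)/k$ |
| [11] | yes | $1+(m-1)/k$ |
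| [5] | yes | $1+\big(m-\frac{\ell+1}{2}\big)/k$ |
| This paper | no | $1+(m-\ell)/k$, equal to the integrality gap |

**Contributions**

- We give a deterministic greedy algorithm that uses the weights of a fractional design as well as its support. Its guarantee (Theorem 4.2) contains [9, Thm. 4.3] as the case of equal weights.
- We deduce an explicit ratio for all $1\le \ell\le m\le k$ (Theorem 4.3). It never exceeds $\rho_\infty$ and is strictly smaller for $\ell\ge2$. For D-optimal design, ratio $1+\varepsilon$ needs only $k=O(\min\{m/\varepsilon,\ m^{3/2}/\sqrt\varepsilon\})$.
- We prove matching integrality gaps, both for a given number $n$ of candidates (Theorem 5.1) and for unrestricted $n$ (Theorem 5.3).

## 2 Preliminaries

Let $X\in\mathbb R^{n\times m}$ have rows $x_i^\top$ and full column rank, and let $1\le\ell\le m\le k\le n$. Throughout,
$$\mu=m-\ell,\qquad K=k-\mu\ge\ell .$$
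We write $\mathbf e_i$ for a standard basis vector, $\mathbf 1_S$ for the indicator of $S$, and $\|y\|_0$ for the size of the support of $y$. Logarithms are natural, and $E_0=1$. For $y\ge0$, put
$$M(y)=\sum_iy_ix_ix_i^\top,\qquad \phi(y)=E_\ell\big(M(y)^{-1}\big)^{-1/\ell}=\Big(\frac{\det M(y)}{E_\mu(M(y))}\Big)^{1/\ell},$$
with $\phi(y)=0$ if $M(y)$ is singular.

**Proposition 2.1.** *(i) The map $y\mapsto E_d(M(y))$ is a homogeneous polynomial of degree $d$ with nonnegative coefficients, affine in each coordinate. It is positive exactly when $\operatorname{rank}M(y)\ge d$. (ii) On $\{y\ge0: M(y)\succ0\}$, the function $\phi$ is nondecreasing, homogeneous of degree one, and concave.*

Part (i) follows from the Cauchy–Binet formula. In (ii), monotonicity and log-concavity are [9, Prop. 2.1 and Cor. 3.4]. A positive log-concave function that is homogeneous of degree one is concave.

For real $a\ge\ell$, define
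$$(a)_\ell=\prod_{j=0}^{\ell-1}(a-j),\qquad \omega(a)=\frac{(a)_\ell}{a^\ell},\qquad \gamma(a)=\frac{\omega(a)}{\omega(a+1)}=\frac{(a+1-\ell)(a+1)^{\ell-1}}{a^\ell}.$$

**Proposition 2.2.** *The functions $\omega$ and $\gamma$ are nondecreasing, and $\frac{\ell(\ell-1)}{2a}\le-\log\omega(a)\le\frac{\ell^2}{a}$.*

The proof is in Appendix A.

## 3 ESP-design and its integrality gap

### 3.1 Problem formulation

ESP-design minimizes $f_\ell(S)=-\log\phi(\mathbf 1_S)$ over sets $S\subseteq[n]$ of size $k$. Experiments are not repeated unless we say so. Our guarantees are expressed through
$$\rho(n)=\min\Big\{1,\frac{k}{n-\mu}\Big\}\Big(\prod_{j=1}^{\ell}\frac{n-m+j}{k-m+j}\Big)^{1/\ell}=\frac{\min\{k,n-\mu\}}{K}\Big(\frac{\omega(n-\mu)}{\omega(K)}\Big)^{1/\ell}.\tag{3.1}$$
The second form shows that $\rho(n)$ is nondecreasing and tends to $\rho_\infty$. If $\ell\ge2$, then $\rho(n)<\rho_\infty$ for every $n$.

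### 3.2 Continuous relaxation

The relaxation minimizes the convex function $f_\ell(z)=-\log\phi(z)$ over
$$Z_k=\{z\in[0,1]^n:\ \|z\|_1=k,\ M(z)\succ0\}.$$

**Definition 3.1** (integrality gap). For given $k,m,\ell$, let
$$G(n)=\sup_{X\in\mathbb R^{n\times m}}\frac{\sup_{z\in Z_k}\phi(z)}{\max_{|S|=k}\phi(\mathbf 1_S)},\qquad G^*=\sup_{n\ge k}G(n),$$
where $X$ ranges over matrices of full column rank.

The support bounds in [9, 16] assume generic data. A standard vertex argument, given in Appendix A, makes this unnecessary.

**Lemma 3.2.** *From any $z\in Z_k$, one linear program yields $z'\in Z_k$ with $M(z')\succeq M(z)$ and*
$$\|z'\|_0\le n^*:=k+\tfrac{m(m+1)}2-1 .$$

## 4 Algorithms and analysis

### 4.1 Weighted greedy approach

The algorithm of [9] begins by giving equal weight to every point in the support of $z$. We equalize the weights gradually, and remove an experiment only when its weight is minimal.

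Call $y\ge0$ *admissible* if $M(y)\succ0$ and every nonzero entry of $y$ lies in $[1,\|y\|_1/k]$. The upper limit says that $ky/\|y\|_1\in Z_k$, and it is what excludes repetitions. Progress is measured by the potential
$$\Pi(y)=\frac{\phi(y)}{\|y\|_1-\mu}.$$

> **Algorithm 1: Weighted greedy removal**
>
> **Data:** $X$, $k$, and $z\in Z_k$ with least positive entry $\delta$.
>
> **Result:** a set $S$ of size $k$.
>
> Set $y\leftarrow z/\delta$ and $S\leftarrow\operatorname{supp}z$. While $|S|>k$:
>
> 1. Find $t\in(0,1)$ with $\sum_{i\in S}(1-ty_i)_+=1$.
> 2. Put $y'_i=\max\{1,ty_i\}$ for $i\in S$, and $y'_i=0$ otherwise.
> 3. If $\Pi(y')>\Pi(y)$, set $y\leftarrow y'$.
> 4. Otherwise, among the $i$ with $y'_i=1$, choose one maximizing $\phi(y'-\mathbf e_i)$. Set $y\leftarrow y'-\mathbf e_i$ and $S\leftarrow S\setminus\{i\}$.

The reweighting in steps 1 and 2 comes from the elimination schemes of Chao [2] and Tillé [15] in survey sampling, which always remove a point after reweighting. The added ingredient is step 3, which declines to remove anything if reweighting alone improves $\Pi$. When it does not improve $\Pi$, concavity shows that some point of minimal weight is cheap to remove.

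**Lemma 4.1.** *Let $y$ be admissible with support $S$, where $|S|>k$. Then $t$ exists, is unique, and satisfies $t\le1-1/|S|$. The next iterate $y^+$ is admissible. If the iteration removes a point, then*
$$\Pi(y^+)^\ell\ge\gamma(|S|-1-\mu)\,\Pi(y)^\ell .$$

The factors $\gamma$ telescope, giving our rounding theorem.

**Theorem 4.2.** *Let $z\in Z_k$ have support size $n_0$ and least positive entry $\delta$. Within $n_0\log(e/\delta)$ iterations, Algorithm 1 returns a set $S$ of size $k$ with $M(\mathbf 1_S)\succ0$ and*
$$E_\ell\big(M(\mathbf 1_S)^{-1}\big)\le\Big(\frac{k-\mu\delta}{n_0-\mu}\Big)^{\ell}\ \prod_{j=1}^{\ell}\frac{n_0-m+j}{k-m+j}\cdot E_\ell\big(M(z)^{-1}\big).\tag{4.1}$$

The design $z$ need not be optimal. If $z=(k/n_0)\mathbf 1_{S_0}$, then Algorithm 1 is the greedy algorithm of [9], and (4.1) is exactly [9, Thm. 4.3]. Combining (4.1) with Lemma 3.2 improves [9, Thm. 4.4] as follows.

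**Theorem 4.3.** *Given any $z\in Z_k$, a deterministic polynomial-time algorithm finds a set $S$ of $k$ distinct experiments with*
$$f_\ell(S)\le f_\ell(z)+\log\rho(\min\{n,n^*\}).$$
*Hence $G(n)\le\rho(n)$ and $G^*\le\rho(n^*)$. Moreover,*
$$\log\rho(n^*)\le\log\frac kK+\frac\ell K\min\Big\{1,\frac{m^2}{K}\Big\}.\tag{4.2}$$

If $z$ solves the relaxation to additive accuracy $\eta$, then $f_\ell(S)$ is within $\log\rho(n^*)+\eta$ of the optimum. The three results are proved in Appendix B.

### 4.2 Computational considerations

Each iteration finds $t$ by sorting and evaluates $\phi^\ell$ at no more than $n_0+2$ points. For rational data, all comparisons can be made exactly, using $\phi^\ell$ and $\Pi^\ell$.

The iterates have the form $y_i=\max\{1,cz_i\}$ on $S$. With $J=\{i\in S:ty_i<1\}$, an iteration replaces $1/c$ by $\frac1{|J|-1}\sum_{i\in J}\max\{1/c,z_i\}$. Bit lengths therefore stay polynomial.

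## 5 Lower bounds

We first show that $\rho(n)$ is essentially the right bound for each $n$.

**Theorem 5.1.** *For all $n\ge k$, we have $G(n)\ge\min\{k,n-\mu\}/K$ and*
$$\rho(n)\exp\Big(-6\Big(\frac{\log(en)}{K}\Big)^{1/4}\Big)\le G(n)\le\rho(n).$$
*If $\ell=1$ or $n\le k+1$, then $G(n)=\rho(n)$.*

For large budgets we need a finer construction, built from the edges of a complete graph.

**Lemma 5.2.** *If $\ell\ge2$, then $\log G^*\ge\log\frac kK+\frac1{128}\min\big\{\frac1\ell,\frac{\ell^3}{K^2}\big\}$.*

These constructions determine the gap over the whole range. Below, $\asymp$ means equality up to absolute constant factors.

**Theorem 5.3.** *For all $m\ge2$ and $1\le\ell\le m\le k$,*
$$\log G^*\ \asymp\ \log\rho(n^*)\ \asymp\ \log\frac{k}{k-m+\ell}+\min\Big\{\frac mk,\frac{m^3}{k^2}\Big\}.\tag{5.1}$$
*Moreover, $\log G^*/\log\rho(n^*)\to1$ along any sequence of parameters for which*
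$$\ell/m\to0,\qquad\text{or}\qquad k/m^2\to0,\qquad\text{or}\qquad k(m-\ell)/m^3\to\infty .$$

For fixed $m$ and $\ell$, (4.2) and $G^*\ge k/K$ give $G^*=1+(m-\ell)/k+O(k^{-2})$. Thus D-optimal design is the only member of the ESP family whose worst-case loss is of second order in $1/k$. The proofs are in Appendices C and D.

## 6 Further implications

**Designs with repetition.** Listing each row $k$ times reduces this setting to ours, so the ratio $\rho(n^*)$ applies there too. Lemma 5.2 also remains valid: its instance already lists each vector $k$ times, apart from padding rows whose repetition only uses up budget. For $m\ge 2$ and $k\ge m^2$, the gap of D-optimal design is therefore $1+\Theta(m^3/k^2)$ in both settings.

**Covering ellipsoids.** Suppose unit vectors satisfy John's condition $\sum_{i\le n_0} z_ix_ix_i^\top=I$. With $\ell=m=k$, (4.1) selects $m$ of them whose squared determinant is at least $(n_0/m)^m/\binom{n_0}m$. This is the Pełczyński–Szarek refinement of the Dvoretzky–Rogers bound [12, 4]. Theorem 4.2 extends it to every budget and every $\ell$.

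**Ratio objectives.** The analysis also covers the generalized ratio objective of [11].

**Corollary 6.1.** *Let $0\le d'<d\le m$ and $k\ge d$, and put $\psi(y)=\big(E_d(M(y))/E_{d'}(M(y))\big)^{1/(d-d')}$. Let $z\in[0,1]^n$ have $\|z\|_1=k$, $\|z\|_0=n_0$ and $\operatorname{rank}M(z)\ge d$. Then one can find in polynomial time a set $S$ of size $k$ with*
$$\frac{\psi(z)}{\psi(\mathbf 1_S)}\le\frac{k}{n_0-d'}\Big(\prod_{j=1}^{d-d'}\frac{n_0-d+j}{k-d+j}\Big)^{1/(d-d')}.$$

*Proof.* Each quotient $E_j/E_{j-1}$ is concave and nondecreasing on positive semidefinite matrices of rank at least $j$ [8, 3]. Hence so is their geometric mean $\psi$. Appendix B now applies with $(\phi,m,\mu,\ell)$ replaced by $(\psi,d,d',d-d')$, with $\det$ replaced by $E_d$, and with "$M\succ0$" replaced by "$\operatorname{rank}M\ge d$". ∎

## 7 Conclusion and future work

Keeping the fractional weights during greedy removal gives a closed-form guarantee for the whole ESP family. Its logarithm is within a constant factor of the best possible for this relaxation.

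We have not determined the leading constant outside the three regimes of Theorem 5.3. The simplest remaining case is the constant in front of $m^3/k^2$ for D-optimal design. Our lower bounds concern the relaxation and are not computational hardness results. We also do not know whether the unweighted algorithm of [9] satisfies a comparable guarantee.

## A Elementary estimates and the support bound

### A.1 Proof of Proposition 2.2

The function $\omega(a)=\prod_{j<\ell}(1-j/a)$ is nondecreasing, and $-\log(1-x)\ge x$ gives the lower bound. By convexity, $-\log(1-j/a)\le-\frac\ell a\log(1-j/\ell)$. Summing over $j$ and using $\ell!/\ell^\ell\ge e^{-\ell}$ gives the upper bound. Finally,
$$(\log\gamma)'(a)=\frac1{a+1-\ell}+\frac{\ell-1}{a+1}-\frac\ell a\ge0$$
by convexity of $1/x$, since $(a+1-\ell)+(\ell-1)(a+1)=\ell a$. ∎

### A.2 Proof of Lemma 3.2

Let $w$ be a vertex minimizing $\|w\|_1$ over the polytope $\{w\in[0,1]^n:M(w)=M(z)\}$. Then $\|w\|_1\le k$. There are $m(m+1)/2$ linear equations, so at most that many entries of $w$ are fractional.

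If some entry is fractional, at most $k-1$ entries equal one. Otherwise $\|w\|_0\le k$. In both cases $\|w\|_0\le n^*$.

Take a set of $\max\{k,\|w\|_0\}$ indices containing the support of $w$. Raise the entries in this set, keeping them at most one, until their sum is $k$. The result is $z'$. ∎

## B Greedy algorithm details

### B.1 Proof of Lemma 4.1

**The reweighting.** Put $s=\|y\|_1$. The function $t\mapsto\sum_{i\in S}(1-ty_i)_+$ is continuous, and strictly decreasing while positive. By admissibility, it equals $|S|-k\ge1$ at $t=k/s$ and vanishes at $t=1$. So $t$ exists, is unique, and lies in $[k/s,1)$.

Let $p_i=(1-ty_i)_+$ on $S$ and $p_i=0$ elsewhere. Then $p$ is a probability vector, and
$$y'=ty+p,\qquad \|y'\|_1=ts+1,\qquad p_i\le1-t,\qquad p_i>0\ \Rightarrow\ y_i'=1 .$$
Summing $p_i\le1-t$ gives $t\le1-1/|S|$.

Every nonzero entry of $y'$ lies in $[1,ts/k]$. Hence $y'$ is admissible, and so is $y'-\mathbf e_i$ whenever $y'_i=1$ and $M(y'-\mathbf e_i)\succ0$. Since $\|y'\|_1\ge|S|$, we also have
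$$\sigma:=ts-\mu\ \ge\ |S|-1-\mu\ \ge\ \ell .$$

**The cost of a removal.** Write $D(y)=\det M(y)$ and $N(y)=E_\mu(M(y))$, so that $\phi^\ell=D/N$. Define
$$h=\langle p,\nabla\log N(y')\rangle,\qquad b=\langle p,\nabla\log\phi(y')\rangle .$$
Both are nonnegative by Proposition 2.1. As $D$ and $N$ are affine in each coordinate,
$$\sum_ip_iN(y'-\mathbf e_i)=(1-h)N(y'),\qquad \sum_ip_iD(y'-\mathbf e_i)=(1-h-\ell b)D(y').$$

For $i\in S$, the matrix $M(y'-\mathbf e_i)$ has rank at least $m-1\ge\mu$. Thus $N(y'-\mathbf e_i)>0$, and so $h<1$. Put $\beta=b/(1-h)$. The largest of the ratios $D/N$ is at least the ratio of the two sums, which gives
$$\max_{i:\,y'_i=1}\phi(y'-\mathbf e_i)^\ell\ge(1-\ell\beta)\,\phi(y')^\ell.\tag{B.1}$$

**The gain from reweighting.** Since $p\le(1-t)y'$ and $\nabla N(y')\ge0$, Euler's identity gives $h\le(1-t)\mu$. Therefore
$$t(s-\mu)=\sigma+(1-t)\mu\ge\sigma+h.$$
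Homogeneity and concavity of $\phi$ now give
$$(\sigma+h)\,\Pi(y)\le t\phi(y)=\phi(y'-p)\le(1-b)\,\phi(y').\tag{B.2}$$
In particular, $b<1$.

**Combining the two.** Suppose the iteration removes a point. Then $\Pi(y')\le\Pi(y)$, that is, $\phi(y')\le(\sigma+1)\Pi(y)$. By (B.2), $\sigma+h\le(1-b)(\sigma+1)$, which rearranges to
$$\beta\le\frac1{\sigma+1}<\frac1\ell .$$
So the right side of (B.1) is positive, and $y^+$ is admissible. Since $\|y^+\|_1-\mu=\sigma$, inequalities (B.1) and (B.2) yield
$$\frac{\Pi(y^+)^\ell}{\Pi(y)^\ell}\ge(1-\ell\beta)\Big(\frac{\sigma+h}{\sigma\,(1-(1-h)\beta)}\Big)^{\ell}.$$

As a function of $\beta\in[0,1/\ell)$, the right side has logarithmic derivative
$$-\frac{\ell}{1-\ell\beta}+\frac{\ell(1-h)}{1-(1-h)\beta}\le0 .$$
It is therefore at least its value at $\beta=1/(\sigma+1)$. There $1-(1-h)\beta=(\sigma+h)/(\sigma+1)$, so $h$ cancels and the value is
$$\frac{\sigma+1-\ell}{\sigma+1}\Big(\frac{\sigma+1}{\sigma}\Big)^\ell=\gamma(\sigma)\ge\gamma(|S|-1-\mu).\qquad∎$$

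### B.2 Proof of Theorem 4.2

The starting point $z/\delta$ is admissible, and $\Pi(z/\delta)=\phi(z)/(k-\mu\delta)$. By Lemma 4.1, all iterates are admissible, and
$$\|y^+\|_\infty\le\max\{1,(1-1/n_0)\|y\|_\infty\}.$$
After at most $\lceil n_0\log(1/\delta)\rceil$ iterations, either the algorithm has stopped or $y=\mathbf 1_S$. From then on $y'=y$, so every iteration removes a point. There are $n_0-k$ removals in all, which proves the iteration bound.

At termination $|S|=k$, and admissibility forces $y=c\mathbf 1_S$ with $c\ge1$. Hence
$$\Pi(y)=\frac{c\,\phi(\mathbf 1_S)}{ck-\mu}\le\frac{\phi(\mathbf 1_S)}K.$$
Iterations without a removal increase $\Pi$. Removals occur once at each of the sizes $|S|=n_0,\dots,k+1$. Lemma 4.1 therefore gives
$$\Big(\frac{\phi(\mathbf 1_S)}{K}\Big)^\ell\ge\Big(\frac{\phi(z)}{k-\mu\delta}\Big)^\ell\ \prod_{a=K}^{n_0-\mu-1}\gamma(a)=\Big(\frac{\phi(z)}{k-\mu\delta}\Big)^\ell\frac{\omega(K)}{\omega(n_0-\mu)} .$$
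Substituting the definition of $\omega$ gives (4.1). ∎

### B.3 Proof of Theorem 4.3

Take $z'$ from Lemma 3.2. Its support $S_0$ has size $n_0\le\min\{n,n^*\}$.

If $n_0-\mu\ge k$, apply Theorem 4.2 to $z'$ and use $k-\mu\delta\le k$. Otherwise, apply it to $(k/n_0)\mathbf 1_{S_0}$ and use $\phi(\mathbf 1_{S_0})\ge\phi(z')$. In both cases $\phi(z)\le\rho(n_0)\phi(\mathbf 1_S)$, and $\rho$ is nondecreasing.

For (4.2), put $d=n^*-k\le m^2$. By (3.1),
$$\log\rho(n^*)\le\log\frac kK+\frac1\ell\log\frac{\omega(K+d)}{\omega(K)}.$$
The last term is at most $\ell/K$ by Proposition 2.2. If $K>m^2$, then $K\ge m^2+1\ge2\ell$, and
$$\log\frac{\omega(K+d)}{\omega(K)}=\sum_{j<\ell}\log\Big(1+\frac{jd}{(K+d)(K-j)}\Big)\le\sum_{j<\ell}\frac{2jd}{K^2}\le\frac{\ell^2m^2}{K^2}.\qquad∎$$

## C Lower bound constructions

Put $\nu=n-\mu$. For vectors $u_1,\dots,u_\nu\in\mathbb R^\ell$ and $T\subseteq[\nu]$, write $A_T=\sum_{i\in T}u_iu_i^\top$. All our instances pad an $\ell$-dimensional D-optimal problem with long vectors. This device is used for A-optimal design in [11].

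**Lemma C.1.** *Let $n\ge k$, let $u_1,\dots,u_\nu$ span $\mathbb R^\ell$, and let $w\in[0,1]^\nu$ satisfy $\|w\|_1\le k$. Then*
$$G(n)^\ell\ge\frac{\det\big(\sum_iw_iu_iu_i^\top\big)}{\max_{|T|=K}\det A_T}.$$

*Proof.* We may assume the numerator is positive. Let the rows of $X$ be the vectors $(u_i,0)$ and the $\mu$ vectors $(0,L\mathbf e_a)$ in $\mathbb R^\ell\times\mathbb R^\mu$. A nonsingular design $S$ consists of all $\mu$ long rows and a set $T$ of $K$ others. It satisfies $E_\ell(M(\mathbf 1_S)^{-1})\ge1/\det A_T$.

Now give weight $(1-\eta)w_i$ to $(u_i,0)$ and weight $\eta$ to each long row. The total is at most $k$, so these weights can be raised to a point of $Z_k$ without decreasing $\phi$. As $L\to\infty$, their value of $\phi^\ell$ tends to $(1-\eta)^\ell\det(\sum_iw_iu_iu_i^\top)$. Let $\eta\to0$. ∎

### C.1 Random unit vectors

**Lemma C.2.** *For $n\ge k$ and $0<\varepsilon\le1$,*
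$$\log\frac{\rho(n)}{G(n)}\le\frac{4\sqrt\varepsilon\,\ell}{K}+\frac{4}{\varepsilon\ell}\log\frac{e\nu}{K}+\frac1\ell\sum_{j=0}^{\ell-1}\frac2{\nu-j}.$$

*Proof.* Let $g_i=\sqrt{r_i}\,u_i$, for $i\le\nu$, be independent standard Gaussian vectors in $\mathbb R^\ell$, with $\|u_i\|_2=1$. The $r_i\sim\chi^2_\ell$ are independent of the $u_i$. Put $W_T=\sum_{i\in T}g_ig_i^\top$.

For $|T|\ge\ell$, the determinant $\det W_T$ is distributed as a product of independent variables $\chi^2_{|T|-j}$, $0\le j<\ell$ [10, Thm. 3.2.15]. Writing $\Psi$ for the digamma function, we have
$$\mathbb E\log\chi_d^2=\log2+\Psi(d/2),\qquad \log\mathbb E(\chi^2_d)^q=\int_0^q\big(\log2+\Psi(d/2+v)\big)\,dv .$$
The standard bounds $\log x-1/x\le\Psi(x)\le\log x$ place the integrand between $\log(d+2v)-2/d$ and $\log(d+2v)$.

**The full set.** By Cauchy–Binet, $\mathbb E[\det W_{[\nu]}\mid u]=\ell^\ell\det A_{[\nu]}$. Conditional Jensen gives
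$$\mathbb E\log\det A_{[\nu]}\ge\mathbb E\log\det W_{[\nu]}-\ell\log\ell\ge\log\frac{(\nu)_\ell}{\ell^\ell}-\sum_{j<\ell}\frac2{\nu-j}.\tag{C.1}$$

**One subset.** Fix $T$ with $|T|=K$. Cauchy–Binet and the weighted AM–GM inequality give, almost surely,
$$\det W_T=\sum_{R\subseteq T,\,|R|=\ell}\det A_R\prod_{i\in R}r_i\ \ge\ \det A_T\prod_{i\in T}r_i^{\pi_i},\qquad \pi_i=\sum_{R\ni i}\frac{\det A_R}{\det A_T}.$$
The $\pi_i$ depend only on $u$ and sum to $\ell$. Since $a\mapsto\log\mathbb E r_1^a$ is convex, for every $q>0$ we get
$$\mathbb E(\det W_T)^q\ge\mathbb E(\det A_T)^q\cdot\big(\mathbb Er_1^{q\ell/K}\big)^K .$$

Take $q=\varepsilon K/2$. The moment formulas give
$$\log\mathbb E(\det W_T)^q\le\frac K2\sum_{j<\ell}\int_0^\varepsilon\log\big(K(1+\theta)-j\big)\,d\theta,$$
$$K\log\mathbb Er_1^{q\ell/K}\ge\frac{K\ell}2\int_0^\varepsilon\log\big(\ell(1+\theta)\big)\,d\theta-2q .$$
Subtracting, and using $K-j/(1+\theta)\le K-j+\varepsilon j$, we obtain
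$$\frac1q\log\mathbb E(\det A_T)^q\le\log\frac{(K)_\ell}{\ell^\ell}+2+\sum_{j<\ell}\log\Big(1+\frac{\varepsilon j}{K-j}\Big).\tag{C.2}$$
If $K\ge2\ell$, the last sum is at most $\varepsilon\ell^2/K$. If $K<2\ell$, then $\log(1+x)\le\sqrt x$ bounds it by $\sum_{j<\ell}\sqrt{\varepsilon\ell/(\ell-j)}\le2\ell\sqrt\varepsilon$. In both cases it is at most $4\sqrt\varepsilon\,\ell^2/K$.

**All subsets.** By Jensen's inequality and $\binom\nu K\le(e\nu/K)^K$,
$$\mathbb E\log\max_{|T|=K}\det A_T\le\frac2\varepsilon\log\frac{e\nu}K+\frac1q\log\mathbb E(\det A_T)^q .$$
Combine this with (C.1) and (C.2), noting that $2\le\frac2\varepsilon\log\frac{e\nu}K$. Some realization then satisfies
$$\log\frac{\det A_{[\nu]}}{\max_T\det A_T}\ge\log\frac{(\nu)_\ell}{(K)_\ell}-\frac{4\sqrt\varepsilon\,\ell^2}{K}-\frac4\varepsilon\log\frac{e\nu}K-\sum_{j<\ell}\frac2{\nu-j}.$$
Apply Lemma C.1 with $w_i=\min\{1,k/\nu\}$ and divide by $\ell$. ∎

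### C.2 Proof of Theorem 5.1

By the Schur–Horn theorem, there is a $\nu\times\nu$ orthogonal projection of rank $\ell$ with constant diagonal. Equivalently, there are $\nu$ unit vectors with $A_{[\nu]}=\frac\nu\ell I$. For $|T|=K$, AM–GM gives $\det A_T\le(K/\ell)^\ell$. Lemma C.1 with $w_i=\min\{1,k/\nu\}$, followed by Proposition 2.2, yields
$$G(n)\ge\frac{\min\{k,\nu\}}K\ge e^{-\ell/K}\rho(n).\tag{C.3}$$

The middle term equals $\rho(n)$ if $\ell=1$ or $n=k$. If $n=k+1$, every $T$ omits one vector, so
$$\frac{\det A_T}{\det A_{[\nu]}}=1-\frac\ell\nu=\frac{(K)_\ell}{(\nu)_\ell}.$$
Lemma C.1 then gives $G(n)\ge\rho(n)$.

For the general bound, put $\Lambda=\log(en)$ and $\Delta=\log(\rho(n)/G(n))$. By (C.3), $\Delta\le\ell/K\le1$. If $\Lambda\ge\ell$, this already gives $\Delta\le(\Lambda/K)^{1/4}$. Otherwise, Lemma C.2 with $\varepsilon=(\Lambda/\ell)^{2/3}$ gives $\Delta\le10(\Lambda/\ell)^{1/3}$. Hence
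$$\Delta\le(\ell/K)^{1/4}\big(10(\Lambda/\ell)^{1/3}\big)^{3/4}\le6(\Lambda/K)^{1/4}.\qquad∎$$

### C.3 Proof of Lemma 5.2

**The instance.** Let $\xi=\min\{\frac14,\frac K{\ell(\ell+1)}\}$. Put $\xi_1=\dots=\xi_\ell=\xi$ and $\xi_0=K/\ell-\ell\xi>0$. Let $v=(\sqrt{\xi_a})_{a=0}^\ell$, and let $P$ be the orthogonal projection onto $v^\perp\cong\mathbb R^\ell$. The unit vectors
$$u_{ab}=\frac{\sqrt{\xi_b}\,\mathbf e_a-\sqrt{\xi_a}\,\mathbf e_b}{\sqrt{\xi_a+\xi_b}},\qquad0\le a<b\le\ell,$$
lie in $v^\perp$. Comparing entries shows that
$$\sum_{a<b}(\xi_a+\xi_b)\,u_{ab}u_{ab}^\top=\|v\|_2^2I-vv^\top=\tfrac K\ell P .$$
Taking traces gives $\sum_{a<b}(\xi_a+\xi_b)=K$.

List each $u_{ab}$ exactly $k$ times, and give each copy the weight $(\xi_a+\xi_b)/K\le1$. The total weight is $k$, and the weighted matrix has determinant $(k/\ell)^\ell$ on $v^\perp$.

**Integral designs.** For any $K$ of the listed vectors, write $A_T=\frac K\ell(P+B)$. Then $Bv=0$ and $\operatorname{tr}B=0$.

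For $1\le a<b\le\ell$, the $(a,b)$ entry of $A_T$ lies in $\frac12\mathbb Z$, while that of $\frac K\ell P$ is $-\xi$. Since $\xi\le\frac14$, they differ by at least $\xi$. So $r=\|B\|_F$ satisfies
$$r^2\ge r_0^2:=\frac{\ell^3(\ell-1)\xi^2}{K^2}=\min\Big\{\frac{\ell^3(\ell-1)}{16K^2},\frac{\ell(\ell-1)}{(\ell+1)^2}\Big\}.$$
Here $\frac1{32}\min\{1,\ell^4/K^2\}\le r_0^2\le1$.

Suppose $A_T$ is nonsingular on $v^\perp$, and let $\lambda_j>-1$ be the eigenvalues of $B$ there. The inequality $\lambda-\log(1+\lambda)\ge\frac{\lambda^2}{2(1+|\lambda|)}$ gives
$$\log\frac{(K/\ell)^\ell}{\det A_T}=\sum_j\big(\lambda_j-\log(1+\lambda_j)\big)\ge\frac{r^2}{2(1+r)}\ge\frac{r_0^2}4 .$$
Lemma C.1 now yields $\ell\log G^*\ge\ell\log(k/K)+r_0^2/4$. ∎

## D Proof of Theorem 5.3

Put $R=\log\rho(n^*)$. By Theorems 4.3 and 5.1,
$$\log\frac kK\le\log G^*\le R\le\log\frac kK+\frac\ell K\min\Big\{1,\frac{m^2}K\Big\}.\tag{D.1}$$
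We also use $\log(k/K)\ge\mu/k$.

**Small $\ell$.** Since $\ell/K\le1$, concavity gives
$$\log\frac kK=\log\Big(1+\frac\ell K\cdot\frac\mu\ell\Big)\ge\frac\ell K\log\frac m\ell .$$
So $R\le\big(1+1/\log(m/\ell)\big)\log(k/K)$ for $\ell<m$. This proves the limit when $\ell/m\to0$. It also proves (5.1) for $\ell\le m/2$, because then $m/k\le2\log(k/K)$.

**Large budgets.** If $k\mu/m^3\to\infty$, then $K/k\to1$ and $\ell m^2/K^2=o(\mu/k)$. The limit follows from (D.1).

**Small budgets.** Suppose $\ell\ge\max\{2,\alpha m\}$ for some $\alpha\in(0,1]$. Then $k/K\le m/\ell\le1/\alpha$. Take $n=\mu+ak$ with an integer $a\ge2$. Proposition 2.2 gives
$$\log\rho(n)\ge\log\rho_\infty-\frac{\ell}{aK},\qquad \log\rho_\infty\ge\log\frac kK+\frac{\ell}{4K}.\tag{D.2}$$
Here $\nu=ak\ge2\ell$, so $\sum_{j<\ell}2/(\nu-j)\le2$. Lemma C.2 and (D.2) therefore imply
$$\log G^*\ge\Big(1-\frac4a-16\sqrt\varepsilon-\frac{24K}{\varepsilon\ell^2}\log\frac{ea}\alpha\Big)\log\rho_\infty .\tag{D.3}$$

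Now let $k/m^2\to0$. Every subsequence has a further subsequence on which either $\ell/m\to0$, which was treated above, or $\ell\ge\alpha m$ for a fixed $\alpha>0$. In the latter case $K/\ell^2\to0$ and $\ell\to\infty$. Pass to the limit in (D.3), and then let $a\to\infty$ and $\varepsilon\to0$. Since $\log\rho_\infty\ge R$, we obtain $\log G^*/R\to1$.

**The order of the gap for $\ell>m/2$.** Here $\ell\ge2$ and $k/2\le K\le k$, so (D.1) gives the upper bound in (5.1).

For the lower bound, use (D.3) with $\alpha=\frac12$, $a=16$ and $\varepsilon=2^{-12}$. There is an absolute constant $c\in(0,1]$ such that the bracket is at least $\frac14$ whenever $K\le c\ell^2$. In that range, (D.2) gives
$$\log G^*\ge\frac14\Big(\log\frac kK+\frac{\ell}{4K}\Big).$$
If $K>c\ell^2$, then $1/\ell\ge c\ell/K$, and Lemma 5.2 gives
$$\log G^*\ge\log\frac kK+\frac c{128}\min\Big\{\frac\ell K,\frac{\ell^3}{K^2}\Big\}.$$
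As $\ell\asymp m$ and $K\asymp k$, either estimate gives the lower bound in (5.1). ∎
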